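\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\norm}[1]{\lVert#1\rVert}

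\title{\bfseries Infinite linear patterns in $U^k(\Phi)$-uniform sets\\ and in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hern\'andez and Radi\'c proved that any $k$ sets which are $U^k(\Phi)$-uniform contain $k$ prescribed sumsets of one infinite set. We give a necessary and sufficient condition, in terms of quasisymmetric functions, for uniform sets of given degrees to contain a non-resonant family of infinite linear patterns. It follows that degree $k$ accommodates up to $2^{k-1}$ patterns, and that in the theorem of Hern\'andez and Radi\'c the $i$-th set need only be $U^i(\Phi)$-uniform. Both statements are sharp, and an example shows that non-resonance cannot be dropped. For every real polynomial, we also determine the families of patterns in infinitely many primes on which its values can be prescribed modulo $1$.
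\end{abstract}

\tableofcontents

\section{Introduction}

A classical theorem of Vinogradov \cite{Vin} says that a real polynomial with irrational leading coefficient is equidistributed in $\T=\R/\Z$ along the set $\P$ of primes. The density finite sums theorem of Kra, Moreira, Richter and Robertson \cite{KMRR3} says that, given $k$, every set of positive upper Banach density has a shift containing $B^{\oplus1},\dots,B^{\oplus k}$ for some infinite $B\subset\N$. Here $B^{\oplus\ell}$ is the set of sums of $\ell$ distinct elements of $B$. Hern\'andez and Radi\'c \cite[Theorems 1.1 and 1.2]{HR} recently obtained two related results in which there is no shift. For distinct $\ell_1,\dots,\ell_k\in\N$ they read as follows.
\begin{itemize}
\item[(A)] If $Q$ has degree $k$ and irrational leading coefficient, and $U\subset\T$ is an interval, then $Q(P^{\oplus\ell_i})\subset U$ for all $i$, for some infinite $P\subset\P$.
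\item[(B)] If $k\ge2$ and $A_1,\dots,A_k$ are $U^k(\Phi)$-uniform, then $B^{\oplus \ell_i}\subset A_i$ for all $i$, for some infinite $B\subset\N$.
\end{itemize}
In both results the number of patterns equals the degree. We show that this is special to the patterns $B^{\oplus\ell}$, and we find the rule behind it.

A \emph{word} is a non-empty tuple $w=(c_1,\dots,c_m)$ of non-zero integers. We put $s(w)=c_1+\dots+c_m$ and
\[
w(B)=\{c_1b_1+\dots+c_mb_m:\ b_1>\dots>b_m,\ b_i\in B\}.
\]
Thus $B^{\oplus\ell}$ comes from the word $1^\ell=(1,\dots,1)$. A \emph{composition} is a tuple $\gamma=(\gamma_1,\dots,\gamma_j)$ of positive integers, and $|\gamma|$ is its sum. The associated monomial quasisymmetric function \cite{Ges} is
\[
M_\gamma(w)=\sum_{i_1<\dots<i_j}c_{i_1}^{\gamma_1}\cdots c_{i_j}^{\gamma_j}.
\]
Words $w_1,\dots,w_r$ are \emph{independent over} a set $\cC$ of compositions if the $r$ vectors $(M_\gamma(w_i))_{\gamma\in\cC}$ are linearly independent. They are \emph{$k$-independent} if this holds for $\cC=\{\gamma:|\gamma|=k\}$.

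\begin{theorem}\label{thm:poly}
Let $Q(n)=\sum_{d=0}^k\alpha_dn^d$ be a real polynomial and let $w_1,\dots,w_r$ be words. Let $\cC(Q)$ be the set of compositions of those $d\geq1$ for which $\alpha_d\notin\Q$.
\begin{itemize}
\item[(a)] The words are independent over $\cC(Q)$ if and only if, for all non-empty open sets $U_1,\dots,U_r\subset\T$, there is an infinite $P\subset\P$ with
\[
Q(w_i(P))\subset U_i\pmod 1\qquad\text{for } i=1,\dots,r.
\]
\item[(b)] They are independent over the compositions in $\cC(Q)$ with at least two parts if and only if, for all such $U_i$, every set of primes of positive relative upper density contains such a set $P$.
\end{itemize}
\end{theorem}

If $\gamma$ has $j$ parts then $M_\gamma(1^\ell)=\binom\ell j$. By polynomial interpolation, any $k$ distinct words $1^{\ell}$ are $k$-independent, so (a) contains (A). In the same way, (b) shows that for $k-1$ distinct values $\ell_i\geq2$, the set $P$ in (A) can be found inside any positive proportion of the primes.

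Our main result concerns uniform sets, which are defined in Section \ref{sec:corr}. For a word $v$, let $c(v)$ be its last letter and let $v^-$ be the result of deleting that letter.

\begin{definition}
A family of words is \emph{non-resonant} if its members share a positive first letter, all their non-empty prefixes have non-zero sum, and distinct prefixes $v$ of length at least two have distinct \emph{slopes} $c(v)/s(v^-)$.
\end{definition}

The first two requirements come from Hern\'andez's study of these patterns in shifts of dense sets \cite{Her}. The third holds for every family of words $1^\ell$, for every family of words of length at most two, and for generic families.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a F\o lner sequence, let $w_1,\dots,w_r$ be non-resonant, and let $2\le k_1\le\dots\le k_r$. The following are equivalent.
\begin{itemize}
\item[(i)] Whenever $A_i\subset\N$ is $U^{k_i}(\Phi)$-uniform for each $i$, there is an infinite $B\subset\N$ with $w_i(B)\subset A_i$ for each $i$.
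\item[(ii)] For each $i$, the words $w_1,\dots,w_i$ are $k_i$-independent.
\end{itemize}
When (ii) holds, the uniformity of $A_1$ can be replaced in (i) by the assumption that $A_1\cap s(w_1)\Z$ has positive upper density along $\Phi$.
\end{theorem}

This is an analogue for infinite patterns of the true complexity criterion proposed by Gowers and Wolf \cite{GW}. It improves (B) already for sumsets.

\begin{corollary}\label{cor:sums}
Let $\ell_1,\dots,\ell_k\in\N$ be distinct. Suppose that $A_1\cap\ell_1\N$ has positive upper density along $\Phi$ and that $A_i$ is $U^i(\Phi)$-uniform for $i=2,\dots,k$. Then some infinite $B$ satisfies $B^{\oplus\ell_i}\subset A_i$ for all $i$. None of the degrees $2,\dots,k$ can be lowered.
\end{corollary}

\begin{corollary}\label{cor:count}
Let $k\geq2$. The largest size of a non-resonant family satisfying (i) with all $k_i=k$ is $2^{k-1}$.
\end{corollary}

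For instance, any four $U^3(\Phi)$-uniform sets contain, respectively, all the numbers
\[
b_1,\qquad b_1+b_2,\qquad b_1+2b_2,\qquad b_1+b_2+b_3\qquad(b_1>b_2>b_3\text{ in }B)
\]
for a suitable infinite $B$. By contrast, the pair of words $(1,1)$, $(1,1,4)$ requires degree $3$, since $(M_{(2)},M_{(1,1)})$ takes the proportional values $(2,1)$ and $(18,9)$ on it.

Statement (B) contains Conjecture 3.26 of \cite{KMRR2}. That survey treated $k=2$ with $\ell_i=i$, and Radi\'c \cite{Rad} treated all $k$ with $\ell_i=i$, together with patterns in several infinite sets. As far as we know, (A) and (B) are the strongest earlier results for the patterns considered here. The later papers \cite{AJS,LS} extend the theory in other directions, such as dense subsets of abelian groups.

The condition on slopes cannot be removed from Theorem \ref{thm:main}, because of an obstruction that does not come from nilsystems. We do not classify the resonant families.

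\begin{proposition}\label{prop:res}
The words $(1,2)$, $(1,1,1)$, $(1,2,1)$, $(1,1,1,1)$ are $4$-independent. Nevertheless, there are four sets, each $U^k(\Phi)$-uniform for all $k$ and $\Phi$, which do not contain the four respective patterns for any infinite $B$.
\end{proposition}

For structured sets resonance plays no role, and the summands can be primes. A \emph{basic Nil-Bohr set} is the set of visit times of a point of a minimal nilsystem to a non-empty open set. The next result extends \cite[Theorem 7.5]{HR}, which is the case $w_i=1^{\ell_i}$, $k_i=r$.

\begin{theorem}\label{thm:nil}
Let $w_1,\dots,w_r$ be words with positive first letters and non-zero sums, and let $2\le k_1\le\dots\le k_r$ satisfy (ii). If each $A_i$ is a $U^{k_i}(\Phi)$-uniform basic Nil-Bohr set, then there is an infinite $P\subset\P$ with $w_i(P)\subset A_i$ for all $i$.
\end{theorem}

\subsection{The dynamical ingredients}

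We work with the Erd\H{o}s progressions and progressive measures of \cite{KMRR3}, indexed by trees of words as in \cite{Her}. From \cite{HR} we take the plan of building a measure on a nilmanifold with a \emph{good projection property}. In \cite{HR} this measure lives on a fibre of the Hall--Petresco nilmanifold, and its progressiveness rests on a fibrewise continuous ergodic decomposition. We use two different ingredients.

The first is a nilmanifold built from quasisymmetric functions, almost every point of which is an Erd\H{o}s progression (Proposition \ref{prop:generic}). Its Lie algebra is modelled on those in the counting lemmas of Green and Tao \cite{GT1} and Altman \cite{Alt}, and the genericity argument is in the spirit of Leibman \cite{Lei2}.

The second is that, for non-resonant trees, the orbit measure of \emph{any} Erd\H{o}s progression in the pronilfactor lifts to a progressive measure (Theorem \ref{thm:lift}). For the words $1^\ell$ and the constant progression, this is the construction of \cite{KMRR3}. Since the progression is now free, we can choose it at random in the first nilmanifold. Theorem \ref{thm:poly} has a separate, elementary proof, and no result of \cite{HR} or \cite{Her} is used.

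\section{Preliminaries}

\subsection{Dynamical systems and trees of words}

A \emph{system} $(X,\mu,T)$ is a homeomorphism of a compact metric space together with an invariant probability measure. We write $\E_{n\in F}$ for the average over a finite set $F$, and $a\in\gen(\mu,\Phi)$ if $\E_{n\in\Phi_N}\delta_{T^na}\to\mu$. F\o lner sequences are taken in $\N$. If $(X,\mu,T)$ is uniquely ergodic and $\nu$ is a $T^q$-invariant probability measure with $q\ne0$, then averaging the translates of $\nu$ gives
\begin{equation}\label{eq:marg}
\nu\le|q|\,\mu .
\end{equation}

A \emph{tree} is a finite set $W$ of words containing the non-empty prefixes of its members. Fix $(X,T)$ and a base point $a\in X$. For $x\in X^W$ put $x_\emptyset=a$, and define
\[
(Rx)_w=x_{w^-},\qquad (T_cx)_w=T^{c(w)}x_w,\qquad (T_sx)_w=T^{s(w)}x_w,\qquad R_n=T_c^nR .
\]
We call $x$ an \emph{Erd\H{o}s progression} if $R_{n_j}x\to x$ for some increasing sequence $(n_j)$. It is one \emph{along} $S\subset\N$ if the $n_j$ can be taken in $S$. Since $s(w)=s(w^-)+c(w)$, with $s(\emptyset)=0$, we have $R_{n+1}T_s=T_sR_n$. Hence the set of Erd\H{o}s progressions is $T_s$-invariant.

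By compactness, any increasing sequence has a subsequence along which the limits $x_w=\lim_j T^{c(w)n_j}x_{w^-}$ can be defined by induction on the length of $w$. In particular, Erd\H{o}s progressions lift through continuous factor maps that respect base points.

\subsection{Nilsystems and Host--Kra seminorms}

A \emph{nilsystem} is a translation on a compact quotient $G/\Gamma$ of a nilpotent Lie group by a lattice. A \emph{pronilsystem} is an inverse limit of nilsystems. We use the following facts from \cite{AGH,Lei1}; see also \cite{HK3}.
\begin{itemize}
\item[(N1)] In a pronilsystem with finitely many commuting transformations, every orbit closure is minimal and uniquely ergodic. Orbit closures in nilsystems are nilsystems. On a connected minimal nilsystem, every non-zero power of $T$ is minimal.
\item[(N2)] Let $G$ be a connected, simply connected nilpotent Lie group with lattice $\Gamma$. If $\xi\in\fg$ lies in no proper rational subalgebra, then the flow $\exp(u\xi)$ is minimal on $G/\Gamma$. If moreover $t\colon G\to\R$ is a homomorphism with $t(\Gamma)\subset\Z$ and $t(\exp\xi)=1$, then $\exp\xi$ is minimal on $t^{-1}(\Z)/\Gamma$, because the flow is its suspension.
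\item[(N3)] Every nilsystem embeds in one whose group is connected and simply connected.
\end{itemize}

\begin{lemma}\label{lem:model}
Let $(Y,T)$ be a minimal nilsystem and $a\in Y$. There are $G,\Gamma,\xi,t$ as in (N2) such that $(Y,T,a)$ is isomorphic to $(t^{-1}(\Z)/\Gamma,\exp\xi,\Gamma)$.
\end{lemma}

\begin{proof}
Embed $Y$ in $G'/\Gamma'$ by (N3), with $T=\exp\xi'$. After conjugating the lattice, $a=\Gamma'$. In $G'\times\R$, with lattice $\Gamma'\times\Z$, let $G$ correspond to the smallest rational subalgebra containing $\xi=(\xi',1)$. Let $\Gamma=G\cap(\Gamma'\times\Z)$ and let $t$ be the last coordinate. By (N2), $t^{-1}(\Z)/\Gamma$ is the closure of $\{(T^na,0):n\in\Z\}$.
\end{proof}

In this model $Y$ is infinite exactly when $\dim G\geq2$. For $k\ge2$, the $k$-th term $G_k$ of the lower central series acts on $Y$, and $G_k\backslash Y$ is a $(k-1)$-step nilsystem.

For any system, ergodic or not, the Host--Kra seminorms are given by $\norm f_{U^0}=\int f\,d\mu$ and
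\[
\norm f_{U^{k+1}}^{2^{k+1}}=\lim_{H\to\infty}\E_{h\le H}\norm{f\cdot\overline{f\circ T^h}}_{U^k}^{2^k}.
\]
An ergodic system has a maximal $k$-step pronilfactor $Z_k$, and $\norm f_{U^{k+1}}=0$ if and only if $\E(f\mid Z_k)=0$ \cite{HK1}. The system has \emph{topological pronilfactors} if the maps $X\to Z_k$ are continuous. We need four standard facts.
\begin{itemize}
\item[(S1)] The quantity $\norm f_{U^k}^{2^k}$ is affine in the measure and commutes with ergodic decomposition. If $k\ge2$ and $\norm f_{U^k(\mu,T)}=0$, then $\norm f_{U^k(\nu,T^q)}=0$ for all $q\neq0$ and all $T^q$-invariant $\nu\le C\mu$.
\item[(S2)] Let $e_1,\dots,e_j$ be distinct non-zero integers, and let the functions $f_i$ and the sequence $b$ be bounded. If some $\norm{f_i}_{U^{j+2}}$ vanishes, then $\E_{n\in\Phi_N}b(n)\prod_if_i\circ T^{e_in}\to0$ in $L^2$ for every F\o lner sequence.
\item[(S3)] If $\lambda$ is a joining of $(X,\mu,T)$ with a $k$-step pronilsystem and $\norm f_{U^{k+1}}=0$, then $\int f\otimes g\,d\lambda=0$ for every bounded $g$.
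\item[(S4)] If $0\le f\le1$, $\int f\,d\mu>0$ and $e_1,\dots,e_j\in\Z$, then for some $\delta>0$ the set of $n$ with $\int f\prod_if\circ T^{e_in}d\mu>\delta$ is syndetic.
\end{itemize}
For (S1), use the definition and \cite[Lemma 6.7]{KMRR3}. For $b=1$, the averages in (S2) are controlled by $U^{j+1}$ \cite{HK3}. The weighted case follows by applying this to $\mu\times\mu$, since $\norm{\E_n b(n)u_n}_2^2\le\norm b_\infty^2\norm{\E_n u_n\otimes\bar u_n}_2$ and $\norm{f\otimes\bar f}_{U^{j+1}}\le\norm f_{U^{j+2}}^2$. For (S3), note that in almost every ergodic component of $\lambda$ the function $f$ is orthogonal to $Z_k$, while $g$ is $Z_k$-measurable. Fact (S4) is Furstenberg's multiple recurrence theorem \cite{Fur2}.

\subsection{Uniform sets and the correspondence principle}\label{sec:corr}

Suppose that all correlations of a bounded sequence exist along $\Phi$. Its local seminorms $\norm\cdot_{U^k(\Phi)}$ are defined by the recursion above, with the integral replaced by the mean along $\Phi$ \cite{HK2}. A set $A$ is \emph{$U^k(\Phi)$-uniform} if the correlations of $\1_A$ exist, its density $d$ along $\Phi$ is positive, and $\norm{\1_A-d}_{U^k(\Phi)}=0$. Uniformity of degree $k$ implies uniformity of all lower degrees. By van der Corput's inequality, $U^2(\Phi)$-uniform sets are equidistributed in residue classes.

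If $a\in\gen(\mu,\Phi)$ and $\mu(\partial E)=0$, the definitions show that the sequence $\1_E(T^na)-\mu(E)$ and the function $\1_E-\mu(E)$ have the same seminorms. For example, let $\alpha\notin\Q$ and let $U$ be an interval. Then
\begin{equation}\label{eq:weylset}
\{n\in\N:\alpha n^k\in U\}\quad\text{is $U^k(\Phi)$-uniform for every $\Phi$.}
\end{equation}
Indeed, $\alpha n^k$ is the last coordinate of an orbit of a uniquely ergodic affine map of $\T^k$, whose factor $Z_{k-1}$ is given by the other coordinates.

The next lemma is a small variant of \cite[Corollary 2.11]{Rad}.

\begin{lemma}\label{lem:corr}
Let $A_1$ have positive upper density along $\Phi$. For $2\le i\le r$, let $A_i$ be $U^{k_i}(\Phi)$-uniform with density $d_i$. Then there are an ergodic system $(X,\mu,T)$ with topological pronilfactors, a point $a$ generic along some F\o lner sequence, and clopen sets $E_i$ such that
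\[
A_i=\{n\in\Z:T^na\in E_i\},\qquad\mu(E_1)>0,\qquad\E(\1_{E_i}\mid Z_{k_i-1})=d_i\quad(i\ge2).
\]
\end{lemma}

\begin{proof}
Let $a=(\1_{A_i})_i\in(\{0,1\}^r)^\Z$, let $X$ be its orbit closure under the shift, and let $E_i$ be the corresponding cylinders. Along a subsequence of $\Phi$, the point $a$ is generic for a measure $\nu$ with $\nu(E_1)>0$ and $\norm{\1_{E_i}-d_i}_{U^{k_i}(\nu)}=0$ for $i\geq2$. By (S1), some ergodic component $\mu$ has the same properties and is carried by the forward orbit closure of $a$. Then $a$ is generic for $\mu$ along some F\o lner sequence \cite[Proposition 3.9]{Fur3}. By \cite[Lemma 5.8]{KMRR1}, there is an ergodic continuous extension with topological pronilfactors in which some point above $a$ is generic along a F\o lner sequence. Pull the sets $E_i$ back to it.
\end{proof}

\section{The quasisymmetric nilmanifold}\label{sec:nil}

Throughout this section, $(Y,m,T)$ is a minimal nilsystem with base point $a$, presented as in Lemma \ref{lem:model}, and $W$ is a tree containing the word $(1)$.

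\subsection{Two groups}

We let $R$ act on $\R^W$, $\fg^W$ and $G^W$ by $(Rh)_w=h_{w^-}$, where $h_\emptyset$ is the neutral element. It is an endomorphism, and $R(h\Gamma^W)=(Rh)\Gamma^W$. Regard $c$, $s$ and the $M_\gamma$ as elements of $\R^W$. For $d\ge1$, let $\cQ_d$ be the span of the $M_\gamma$ with $|\gamma|=d$. Let $\cP_d$ be the span of the functions
\[
w\mapsto c(w)^jM_\gamma(w^-),\qquad j\ge1,\quad|\gamma|+j=d,
\]
where $\gamma$ may be empty and $M_\emptyset=1$. A product $M_\gamma M_{\gamma'}$ is a sum of functions $M_{\gamma''}$ with $|\gamma''|=|\gamma|+|\gamma'|$. Also
\[
M_{(\gamma,j)}(w)-M_{(\gamma,j)}(w^-)=c(w)^jM_\gamma(w^-).
\]
Therefore $\cQ_1=\R s$, $\cP_1=\R c$, and
\begin{equation}\label{eq:alg}
\begin{gathered}
\cQ_d\cQ_e\subset\cQ_{d+e},\qquad(\cP_d+R\cQ_d)\cP_e\subset\cP_{d+e},\\
(I-R)\cQ_d=\cP_d,\qquad\cP_{d+1}=c\,\cP_d+c\,R\cQ_d .
\end{gathered}
\end{equation}

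Let $V=V_1$ be the smallest rational subspace of $\fg$ containing $\xi$, and put $V_{d+1}=[V,V_d]$. The Jacobi identity gives $[V_d,V_e]\subset V_{d+e}$. Since $V$ generates $\fg$, the Lie algebra of $G_k$ is $\sum_{d\ge k}V_d$. Inside $\fg^W=\R^W\otimes\fg$ define
\[
\fl=\sum_{d\ge1}\cQ_d\otimes V_d,\qquad\fk=\sum_{d\ge1}\cP_d\otimes V_d,\qquad L=\exp\fl,\qquad K=\exp\fk .
\]
By \eqref{eq:alg}, $\fl$ and $\fk$ are rational subalgebras, and $\fk$ is an ideal of $R\fl+\fk$. Moreover, each $u\in\fl$ is congruent to $Ru$ modulo $\fk$. Hence
\begin{equation}\label{eq:RhK}
(Rh)^{-1}h\in K\qquad\text{for all }h\in L.
\end{equation}
Note that $T_s=\exp(s\otimes\xi)\in L$ and $T_c=\exp(c\otimes\xi)\in K$.

Put $\bar t(h)=t(h_{(1)})$, and let $L_0$ and $K_0$ be the kernels of $\bar t$ in $L$ and $K$. These groups are connected. As $t$ is trivial on commutators, $t(h_w)=s(w)\bar t(h)$ for $h\in L$. Therefore
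\[
\Omega=\big(L\cap\bar t^{-1}(\Z)\big)\Gamma^W=\bigcup_{n\in\Z}T_s^nL_0\Gamma^W
\]
is a nilmanifold contained in $Y^W$. Let $\tau$ be its Haar measure. It is $T_s$-invariant, so by \eqref{eq:marg} its marginals satisfy $\tau_w\le|s(w)|m$ whenever $s(w)\ne0$.

\subsection{Almost every point is an Erd\H{o}s progression}

\begin{proposition}\label{prop:generic}
For almost every $h\in L_0$, the point $y=h\Gamma^W$ lies in the $T_c$-orbit closure of $Ry$, in the same connected component as $Ry$. In particular, $\tau$-almost every point is an Erd\H{o}s progression.
\end{proposition}

\begin{proof}
For $h\in L$ put $\eta_h=\Ad(Rh)^{-1}(c\otimes\xi)\in\fk$. Then $\bar t(\exp\eta_h)=1$ and
\[
T_c^n(Rh)\Gamma^W=(Rh)\exp(n\eta_h)\Gamma^W.
\]
Suppose that $h\in L_0$ and that $\eta_h$ lies in no proper rational subalgebra of $\fk$. By (N2), the orbit closure of $Ry$ is $(Rh)(K\cap\bar t^{-1}(\Z))\Gamma^W$. It contains the connected set $(Rh)K_0\Gamma^W$. This set contains $Ry$, and it contains $y$ by \eqref{eq:RhK}, since $\bar t(Rh)=\bar t(h)=0$. The orbit closure is minimal, so $y$ is then an Erd\H{o}s progression.

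There are countably many rational subalgebras. It thus suffices to prove that if a rational subalgebra $\fm\subset\fk$ contains $\eta_h$ for a set of $h\in L_0$ of positive measure, then $\fm=\fk$.

The map $h\mapsto\eta_h$ is polynomial, so $\eta_h\in\fm$ for all $h\in L_0$. Since $Rs\otimes\xi$ commutes with $c\otimes\xi$, multiplying $h$ on the left by $\exp(u\,s\otimes\xi)$, $u\in\R$, does not change $\eta_h$. Hence $\eta_h\in\fm$ for all $h\in L$. This means that $c\otimes\xi$ belongs to
\[
\fm'=\bigcap_{h\in L}\Ad(Rh)\fm\subset\fm .
\]
This is a subalgebra normalized by $R\fl$. It is rational, because the intersection may be restricted to the dense set of rational $h$. So $\{v\in\fg:c\otimes v\in\fm'\}$ is a rational subspace containing $\xi$, which gives $\cP_1\otimes V_1\subset\fm'$. If $\cP_d\otimes V_d\subset\fm'$, then by \eqref{eq:alg}
\[
\cP_{d+1}\otimes V_{d+1}=[c\otimes V,\ \cP_d\otimes V_d]+[c\otimes V,\ R\cQ_d\otimes V_d]\subset\fm'.
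\]
By induction $\fk\subset\fm'$, as required. The assertion about $\tau$ follows because $T_s$ preserves Erd\H{o}s progressions.
\end{proof}

\subsection{Projections}

In this subsection $w_1,\dots,w_r\in W$ have non-zero sums and satisfy condition (ii) of Theorem \ref{thm:main} with $2\le k_1\le\dots\le k_r$.

\begin{lemma}\label{lem:move}
For each $i$ and each $g\in G_{k_i}$ there is $h\in L_0$ with $h_{w_i}=g$ and $h_{w_j}=e_G$ for all $j<i$.
\end{lemma}

\begin{proof}
Write $k=k_i$ and $\log g=\sum_{d\ge k}v_d$ with $v_d\in V_d$. By independence, some $\varphi\in\cQ_k$ equals $1$ at $w_i$ and $0$ at $w_1,\dots,w_{i-1}$. The function $\varphi_d=(s/s(w_i))^{d-k}\varphi\in\cQ_d$ takes the same values at these words. Let $h=\exp\sum_{d\ge k}\varphi_d\otimes v_d$. It lies in $L_0$ because $k\ge2$.
\end{proof}

\begin{proposition}\label{prop:proj}
Let $f_1,\dots,f_r\colon Y\to[0,1]$ be Borel, with $\E(f_i\mid Z_{k_i-1}(Y))$ equal to a constant $d_i$ for $i\ge2$. Let $O$ be the $T^{s(w_1)}$-orbit closure of $a$. Then $O$ is clopen, and
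\[
\int\prod_{i=1}^rf_i(y_{w_i})\,d\tau(y)\ \ge\ d_2\cdots d_r\int_Of_1\,dm .
\]
\end{proposition}

\begin{proof}
Fix $i\ge2$. Since $\tau_{w_i}\le|s(w_i)|m$, there is $\kappa\in L^\infty(m)$ such that
\[
\int f(y_{w_i})\prod_{j<i}f_j(y_{w_j})\,d\tau=\int f\kappa\,dm\qquad\text{for all bounded }f.
\]
By Lemma \ref{lem:move} and the $L_0$-invariance of $\tau$, the left side is unchanged when $f$ is translated by an element of $G_{k_i}$. So $\kappa$ is $G_{k_i}$-invariant, and hence $Z_{k_i-1}(Y)$-measurable. Thus $\int f_i\kappa\,dm=d_i\int\kappa\,dm$. Applying this for $i=r,\dots,2$ shows that the integral in the statement equals $d_2\cdots d_r\int f_1\,d\tau_{w_1}$.

By (N1), finitely many translates of $O$ partition $Y$, so $O$ is clopen. Since $L_0$ is connected, $\tau_{w_1}$ is carried by $O$. It is also $T^{s(w_1)}$-invariant, so it is the normalized restriction of $m$ to $O$.
\end{proof}

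\section{Progressive measures}

\subsection{From progressive measures to patterns}

Fix $(X,T)$, a base point $a$, a tree $W$ and a set $S\subset\N$. A probability measure $\nu$ on $X^W$ is \emph{$S$-progressive} if, for every open box $E=\prod_wE_w$ with $\nu(E)>0$, there are infinitely many $n\in S$ with $\nu(E\cap R_n^{-1}E)>0$. For example, the point mass at an Erd\H{o}s progression along $S$ is $S$-progressive. We omit $S$ when $S=\N$. The following argument is that of \cite{KMRR3,Her}.

\begin{lemma}\label{lem:pattern}
If $\nu$ is $S$-progressive and the open box $E$ has $\nu(E)>0$, then there is an infinite $B\subset S$ such that $T^na\in E_w$ for all $w\in W$ and $n\in w(B)$.
\end{lemma}

\begin{proof}
Put $E^0=E$. Given an open box $E^{j-1}$ of positive measure, choose $n_j\in S$ larger than all earlier choices such that $E^j=E^{j-1}\cap R_{n_j}^{-1}E^{j-1}$ has positive measure. This is again an open box. We have $T^{c(w)n_j}a\in E_w^{j-1}$ if $w$ has one letter, and $T^{c(w)n_j}E^j_{w^-}\subset E^{j-1}_w$ otherwise. Let $w=(c_1,\dots,c_m)\in W$ and $j_1>\dots>j_m$. As the boxes decrease, induction on $i$ gives
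\[
T^{c_1n_{j_1}+\dots+c_in_{j_i}}a\in E^{j_i-1}_{(c_1,\dots,c_i)} .
\]
Take $i=m$ and $B=\{n_j:j\in\N\}$.
\end{proof}

\subsection{Lifting an Erd\H{o}s progression}

For a pronilsystem $Z$ and $z\in Z^W$, let $\sigma_z=\lim_J\E_{j\le J}\delta_{T_s^jz}$. This limit exists by (N1).

\begin{theorem}\label{thm:lift}
Let $(X,\mu,T)$ be ergodic with topological pronilfactors, and let $a\in\gen(\mu,\Phi)$. Let $W$ be a non-resonant tree with $\ell$ elements. Write $\pi\colon X\to Z=Z_\ell$ for the factor map and $\mu=\int\mu_u\,dm(u)$ for the disintegration over $Z$. If $z\in Z^W$ is an Erd\H{o}s progression with base point $\pi(a)$, then
\[
\tilde\sigma=\int\bigotimes_{w\in W}\mu_{y_w}\,d\sigma_z(y)
\]
is progressive.
\end{theorem}

\begin{proof}
Write $\sigma=\sigma_z$. By \eqref{eq:marg}, $\sigma_w\le|s(w)|m$. So $\tilde\sigma$ is well defined and $T_s$-invariant, and $\tilde\sigma_w\le|s(w)|\mu$. Let $o=(c_0)$ be the only one-letter word of $W$. Put $q=\prod_w|s(w)|$ and $\Psi_N=\{n:c_0n\in\Phi_N\}$. Then $\Psi$ is a F\o lner sequence and $|\Psi_N|/|\Phi_N|\to1/c_0$.

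Let $F=\bigotimes_wf_w$, where the $f_w\colon X\to[0,1]$ are continuous and $\int F\,d\tilde\sigma>0$. The indicator of an open box of positive measure dominates such an $F$. It therefore suffices to show that the averages over $\Psi_N$ of
\[
I_0(n)=\int F(x)F(R_nx)\,d\tilde\sigma(x)
\]
have positive lower limit.

Put $\hat f_w=\E(f_w\mid Z)$ and $\hat F=\bigotimes_w\hat f_w$. Given $\varepsilon>0$, choose continuous $g_w\colon Z\to[0,1]$ with $\norm{g_w-\hat f_w}_{L^1(m)}<\varepsilon$, and put $H=\bigotimes_wg_w$. Define
\begin{gather*}
I_1(n)=f_o(T^{c_0n}a)\int\hat F(y)\prod_{w\ne o}\hat f_w(T^{c(w)n}y_{w^-})\,d\sigma(y),\qquad
I_2(n)=\int H\cdot H\circ R_n\,d\sigma,\\
I_3(n)=\int H\cdot H\circ T_c^n\,d\sigma,\qquad I_4(n)=\int\hat F\cdot\hat F\circ T_c^n\,d\sigma .
\end{gather*}
We write $I\approx I'$ if $\limsup_N|\E_{n\in\Psi_N}(I(n)-I'(n))|\le C\varepsilon$, where $C$ depends only on $W$.

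\emph{Step 1: $I_0\approx I_1$.} Fix a residue $j$ modulo $q$ and write $n=qn'+j$. For $w\ne o$ and any function $f$ on $X$,
\[
f(T^{c(w)n}x_{w^-})=(f\circ T^{c(w)j})\big((T_s^{e_wn'}x)_{w^-}\big),\qquad e_w=q\,c(w)/s(w^-).
\]
By non-resonance, the $\ell-1$ non-zero integers $e_w$ are distinct. This is the only use of the condition on slopes.

Take $f=f_w-\hat f_w\circ\pi$, so that $\norm f_{U^{\ell+1}(\mu,T)}=0$. Apply (S1) to the marginal $\tilde\sigma_{w^-}$ and the map $T^{s(w^-)}$. It shows that $x\mapsto f(T^{c(w)j}x_{w^-})$ has zero $U^{\ell+1}$ seminorm in $(X^W,\tilde\sigma,T_s)$. By (S2), with weight $f_o(T^{c_0n}a)$, we may replace each $f_w$ with $w\neq o$ by $\hat f_w\circ\pi$ inside $F(R_nx)$. This changes the averages by $o(1)$. Integrating $F(x)$ over the fibres of $\pi$ then gives $I_1$.

\emph{Step 2: $I_1\approx I_2$.} By the bounds on the marginals, replacing each $\hat f_w$ by $g_w$ inside the integral costs $O(\varepsilon)$, uniformly in $n$. It remains to treat the factor $f_o(T^{c_0n}a)$. Fix $y$ and put $\psi_y(n)=\prod_{w\ne o}g_w(T^{c(w)n}y_{w^-})$. We claim that
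\begin{equation}\label{eq:root}
\limsup_N\big|\E_{n\in\Psi_N}(f_o-g_o\circ\pi)(T^{c_0n}a)\,\psi_y(n)\big|\le c_0\varepsilon .
\end{equation}
Let $\lambda$ be any weak limit of the averages over $\Psi_N$ of the point masses at
\[
\big(T^{c_0n}a,\ (T^{c(w)n}y_{w^-})_{w\ne o}\big).
\]
It is a joining of a system $(X,\nu,T^{c_0})$ with an $\ell$-step pronilsystem, and $\nu\le c_0\mu$ because $a\in\gen(\mu,\Phi)$. The corresponding limit in \eqref{eq:root} is the $\lambda$-integral of the continuous function $(f_o-g_o\circ\pi)\otimes\bigotimes_{w\neq o}g_w$. By (S1) and (S3), the part $f_o-\hat f_o\circ\pi$ contributes $0$. The part $(\hat f_o-g_o)\circ\pi$ contributes at most $c_0\varepsilon$. This proves \eqref{eq:root}, and Fatou's lemma in $y$ completes the step.

\emph{Step 3: $I_2\approx I_3$.} We have $I_2(n)=\lim_J\E_{j\le J}u(j,n)$ and $I_3(n)=\lim_J\E_{j\le J}u'(j,n)$, where
\[
u(j,n)=H(T_s^jz)H(R_nT_s^jz),\qquad u'(j,n)=H(T_s^jz)H(T_c^nT_s^jz).
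\]
Both arrays are continuous functions along $\Z^2$-orbits in a pronilsystem. By (N1), their double averages converge, as do their averages in each variable. Hence the two iterated limits of averages agree, and we may average over $n$ first.

For fixed $j$, the point $z'=T_s^jz$ is an Erd\H{o}s progression. So $z'$ lies in the $T_c$-orbit closure of $Rz'$, which is uniquely ergodic. Thus $H(T_c^nRz')$ and $H(T_c^nz')$ have the same mean in $n$. It follows that $I_2$ and $I_3$ have the same mean.

\emph{Step 4: positivity.} The marginal bounds give $I_3\approx I_4$. Neither $I_0$ nor $I_4$ depends on $\varepsilon$, so $\E_{n\in\Psi_N}(I_0(n)-I_4(n))\to0$. Put $e'_w=q\,c(w)/s(w)\in\Z$. Since $0\le\hat f_w\le1$,
\[
\hat F(T_c^{qn}y)=\prod_w\hat f_w\big((T_s^{e'_wn}y)_w\big)\ge\prod_w\hat F(T_s^{e'_wn}y).
\]
We have $\int\hat F\,d\sigma=\int F\,d\tilde\sigma>0$. By (S4) in $(Z^W,\sigma,T_s)$, the non-negative sequence $I_4$ exceeds a positive constant on a syndetic set. Its averages over $\Psi_N$ therefore have positive lower limit, and so do those of $I_0$.
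\end{proof}

\section{Orbits along shifted primes}

Let $q_u$ be the product of the primes up to $u$, let $\phi$ be Euler's function, and put
\[
\Lambda_u(n)=\frac{\phi(q_u)}{q_u}\,\1_\P(q_un+1)\log(q_un+1).
\]
We use the following theorem of Green and Tao (\cite[Proposition 10.2]{GT2} together with \cite{GT3}), in the form recorded in \cite[Proposition 7.3]{BLS}. If $G$ is connected and simply connected, $F$ is a Lipschitz function on the nilmanifold $G/\Gamma$, and $y\in G/\Gamma$, then
\begin{equation}\label{eq:GT}
\lim_{u\to\infty}\limsup_{N\to\infty}\ \sup_{g\in G}\big|\E_{n\le N}(\Lambda_u(n)-1)F(g^ny)\big|=0 .
\end{equation}

\begin{lemma}\label{lem:primes}
Let $y$ be a point of a nilsystem, and let $Y_0$ be the connected component of $y$ in its orbit closure. Then every point of $Y_0$ is a limit of $T^{p-1}y$ along an increasing sequence of primes $p$.
\end{lemma}

\begin{proof}
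By (N3) we may assume that \eqref{eq:GT} applies. Let $F\ge0$ be Lipschitz and positive at the given point of $Y_0$. Let $\kappa$ be the number of components of the orbit closure. By (N1), $T^{\kappa q_u}$ is uniquely ergodic on $Y_0$, and it preserves the Haar measure $m_0$ of $Y_0$. Hence
\[
\liminf_N\E_{n\le N}F(T^{q_un}y)\ge\kappa^{-1}\int F\,dm_0>0\qquad\text{for all }u.
\]
For large $u$, \eqref{eq:GT} shows that the averages weighted by $\Lambda_u$ also have positive lower limit. So $F(T^{p-1}y)>0$ for infinitely many primes $p$.
\end{proof}

Applying the lemma to $(Y^W,T_c)$, Proposition \ref{prop:generic} gives the following.

\begin{corollary}\label{cor:primeEP}
In the setting of Section \ref{sec:nil}, $h\Gamma^W$ is an Erd\H{o}s progression along $\P-1$ for almost every $h\in L_0$.
\end{corollary}

\section{Proofs of the combinatorial statements}

\subsection{Polynomials at patterns of primes}

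\begin{proof}[Proof of Theorem \ref{thm:poly}]
Finitely generated subgroups of $\R/\Q$ are free. So there are $\beta\in\R^e$, with $1,\beta_1,\dots,\beta_e$ independent over $\Q$, vectors $a_d\in\Z^e$, and $q\in\N$ such that $\alpha_d-a_d\cdot\beta\in q^{-1}\Z$ for $1\le d\le k$. Note that $a_d\ne0$ exactly when $\alpha_d\notin\Q$.

Let $\Theta$ be the torus of families $\theta=(\theta_\gamma)_{1\le|\gamma|\le k}$ with $\theta_\gamma\in\T^e$, and put $\theta_\emptyset=\beta$. Say that an increasing sequence $(n_i)$ has \emph{type} $\theta$ if it is constant modulo $q$ and
\[
n_i^{\,j}\,\theta_\gamma\to\theta_{(\gamma,j)}\qquad\text{whenever }j\ge1\text{ and }|\gamma|+j\le k .
\]
By compactness, every infinite set contains a sequence of some type.

Let $w=(c_1,\dots,c_m)$. In $Q(c_1b_1+\dots+c_mb_m)$, let first $b_1$, then $b_2$, and so on, tend to infinity along a sequence of type $\theta$. For $i_1<\dots<i_j$, the term $b_{i_1}^{\gamma_1}\cdots b_{i_j}^{\gamma_j}\beta$ has iterated limit $\theta_\gamma$. By the multinomial theorem, the iterated limit of $Q$ in $\T$ is
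\begin{equation}\label{eq:limit}
y_w(\theta)=\alpha_0+u_w+\sum_{\gamma\in\cC(Q)}\frac{|\gamma|!}{\gamma_1!\cdots\gamma_j!}\,M_\gamma(w)\;a_{|\gamma|}\cdot\theta_\gamma .
\end{equation}
Here $u_w\in q^{-1}\Z$ depends only on $w$ and the residue class of the sequence. If $Q(w(B))\subset U$ for a set $B$ containing the sequence, then $y_w(\theta)\in\overline U$. Conversely, if $U$ is open and $y_w(\theta)\in U$, then Ramsey's theorem gives an infinite subset $P$ of the sequence with $Q(w(P))\subset U$. This can be done for finitely many words in turn.

\emph{Necessity.} Suppose the words are dependent over $\cC(Q)$. Choose a linear relation $\lambda\in(q\Z)^r\setminus\{0\}$. By \eqref{eq:limit}, $\sum_i\lambda_iy_{w_i}(\theta)=\alpha_0\sum_i\lambda_i$ for every type. Choose intervals $U_i$ such that $\sum_i\lambda_iy_i$ stays away from this value on $\prod_i\overline{U_i}$. Then
\begin{equation}\label{eq:fail}
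\text{no infinite $B\subset\N$ satisfies $Q(w_i(B))\subset U_i$ for all $i$.}
\end{equation}

If the relation holds only for compositions with at least two parts, then $\sum_i\lambda_i(y_{w_i}(\theta)-\alpha_0)$ is a continuous homomorphism of $(\theta_{(1)},\dots,\theta_{(k)})$. Choose the $U_i$ as before. No suitable $P$ exists among the primes $p$ for which $(p^j\beta)_{j\le k}$ is close enough to $0$. These primes have positive relative density by Vinogradov's theorem.

\emph{Sufficiency.} In case (a), let $S$ be the set of primes congruent to $1$ modulo $q$. In case (b), let $S$ be the intersection of the given set with a residue class modulo $q$, chosen so that $S$ has positive relative upper density. Let $D\subset\T^{ek}$ be the closed set of limit points of $(p^j\beta)_{j\le k}$ as $p\to\infty$ in $S$.

By Vinogradov's theorem and Weyl's criterion, $(p^j\beta)_{j\le k}$ is equidistributed along the primes of each reduced residue class; one detects the class by additive characters. Hence $D=\T^{ek}$ in case (a), and $D$ has positive measure in case (b).

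\underline{Claim.} For almost every $\theta$ with $(\theta_{(j)})_{j\le k}\in D$, the set $S$ contains a sequence of type $\theta$.

Let $O$ range over the members of a countable base of $\T^{ek}$ that meet $D$. Each set $S_O=\{p\in S:(p^j\beta)_{j\le k}\in O\}$ is infinite. Consider the points
\[
(p^j\theta_\gamma)_{1\le j\le k,\ 1\le|\gamma|\le k},\qquad p\in S_O.
\]
A fixed non-trivial character, evaluated at these points, gives characters of $\Theta$ whose frequencies are non-constant polynomials in $p$. They are distinct for large $p$, hence orthogonal. As in Weyl's metric theorem, their averages tend to $0$ almost everywhere. So for almost every $\theta$ and all $O$, the displayed points are equidistributed. Letting $O$ shrink to $(\theta_{(j)})_{j\le k}$ and choosing one prime from each $S_O$ proves the claim.

In case (a), no non-trivial character of $\T^r$ is constant on the image of the affine map $\theta\mapsto(y_{w_i}(\theta))_{i\le r}$, by \eqref{eq:limit} and independence. So this map is onto. In case (b), it is onto even when the coordinates $\theta_{(j)}$ are fixed. In both cases, the set of $\theta$ with $(\theta_{(j)})_{j\le k}\in D$ and $y_{w_i}(\theta)\in U_i$ for all $i$ has positive measure. The claim finishes the proof.
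\end{proof}

\subsection{Patterns in $U^k(\Phi)$-uniform sets}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $w_1,\dots,w_i$ are not $k_i$-independent. Apply \eqref{eq:fail} to these words and $Q(n)=\sqrt2\,n^{k_i}$. Put $A_j=\{n\in\N:Q(n)\in U_j\}$ for $j\le i$, and $A_j=\N$ for $j>i$. By \eqref{eq:weylset}, each $A_j$ is $U^{k_j}(\Phi)$-uniform. So (i) fails.

Now assume (ii). Since uniform sets are equidistributed in residue classes, it suffices to prove the last assertion of the theorem. Replace $A_1$ by $A_1\cap s(w_1)\Z$ and apply Lemma \ref{lem:corr}. Let $W$ be the tree of prefixes of the $w_i$, let $Z=Z_{|W|}$, and put
\[
\hat f_i=\E(\1_{E_i}\mid Z),\qquad\delta=\mu(E_1)\,d_2\cdots d_r>0 .
\]
As $Z$ is an inverse limit of minimal nilsystems, it has a continuous nilsystem factor $Y$ for which the functions $f_i=\E(\1_{E_i}\mid Y)$ satisfy
\begin{equation}\label{eq:approx}
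\sum_i|s(w_i)|\,\norm{\hat f_i-f_i}_{L^1}<\delta .
\end{equation}
The base points of $Z$ and $Y$ are the images of $a$. Since $Z_{k_i-1}(Y)$ is a factor of $Z_{k_i-1}(X)$, we have $\E(f_i\mid Z_{k_i-1}(Y))=d_i$ for $i\geq2$.

Let $O\subset Y$ be as in Proposition \ref{prop:proj}. The part of $E_1$ not lying over $O$ is clopen. The orbit of $a$ never visits it, because $A_1\subset s(w_1)\Z$. It is therefore null, and $\int_Of_1\,dm=\mu(E_1)$.

Apply Section \ref{sec:nil} to the tree $W\cup\{(1)\}$ and project to $Y^W$. Propositions \ref{prop:generic} and \ref{prop:proj} give a $T_s$-invariant measure $\tau$ on $Y^W$, carried by Erd\H{o}s progressions, with $\int\prod_if_i(y_{w_i})\,d\tau\ge\delta$. By invariance, $\tau=\int\sigma_y\,d\tau(y)$. Hence some Erd\H{o}s progression $y\in Y^W$ satisfies
\[
\int\prod_if_i(y'_{w_i})\,d\sigma_y(y')\ge\delta .
\]
Lift $y$ to an Erd\H{o}s progression $z\in Z^W$. Then $\sigma_z$ projects to $\sigma_y$. By \eqref{eq:marg} and \eqref{eq:approx}, the measure $\tilde\sigma$ of Theorem \ref{thm:lift} satisfies
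\[
\tilde\sigma\{x:x_{w_i}\in E_i\text{ for all }i\}=\int\prod_i\hat f_i(z'_{w_i})\,d\sigma_z(z')>0 .
\]
Here we used that the $w_i$ are distinct, which follows from (ii). Theorem \ref{thm:lift} and Lemma \ref{lem:pattern} now produce $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sums}]
The words $1^{\ell_i}$ are non-resonant, and the first $i$ of them are $i$-independent. Apply Theorem \ref{thm:main} with $k_i=\max(i,2)$. For sharpness, note that $M_\gamma(1^\ell)$ depends only on $\ell$ and the number of parts of $\gamma$. So the first $i$ words are not $(i-1)$-independent. Then \eqref{eq:fail} and \eqref{eq:weylset}, with $Q(n)=\sqrt2\,n^{i-1}$, give a counterexample in which $A_1,\dots,A_i$ are $U^{i-1}(\Phi)$-uniform and the other sets are $\N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
There are $2^{k-1}$ compositions of $k$, which gives the upper bound. The polynomials $M_\gamma(1,c_2,\dots,c_k)$ with $|\gamma|=k$ are non-zero and have no monomial in common. So for $2^{k-1}$ words of the form $(1,c_2,\dots,c_k)$, the determinant $\det(M_\gamma(w_i))$ is a non-zero polynomial in their letters. A coincidence of two slopes is also a non-trivial polynomial condition. Choose positive integers at which none of these polynomials vanishes.
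\end{proof}

\subsection{Patterns of primes in Nil-Bohr sets}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Passing to an orbit closure in a product, we may write $A_i=\{n\in\N:T^na\in E_i\}$ with a single minimal nilsystem $Y$ and non-empty open sets $E_i$. Use the notation of Section \ref{sec:nil}, for a tree $W$ containing $(1),w_1,\dots,w_r$.

The open set $G_{k_i}E_i$ is dense in $Y$. Otherwise some non-zero continuous function $g\ge0$ on $G_{k_i}\backslash Y$ would vanish on the image of $E_i$, and $\1_{A_i}(n)g(T^na)$ would be identically zero. But apply (S3) to joinings of the shift system generated by $\1_{A_i}$ with $G_{k_i}\backslash Y$. It shows that this sequence has mean $d_i\int g\,dm>0$ along $\Phi$, where $d_i$ is the density of $A_i$.

Put $E'_i=T^{-s(w_i)}E_i$. Then $G_{k_i}E'_i$ is also dense. Since $s^d\in\cQ_d$ and $s(w_i)\ne0$, the homomorphism $h\mapsto h_{w_i}$ maps $L$ onto $G$, and $L_0$ onto $\ker t$. So $h\mapsto h_{w_i}\Gamma$ is an open map from $L_0$ to $Y$.

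We show by induction on $i$ that the open set
\[
\mathcal O_i=\{h\in L_0:\ h_{w_j}\Gamma\in E'_j\text{ for all }j\le i\}
\]
is non-empty, starting from $\mathcal O_0=L_0$. By openness and density, some $h\in\mathcal O_{i-1}$ has $h_{w_i}\Gamma\in G_{k_i}E'_i$. Multiplying $h$ on the left by an element from Lemma \ref{lem:move} moves it into $\mathcal O_i$.

By Corollary \ref{cor:primeEP}, $h\Gamma^W$ is an Erd\H{o}s progression along $\P-1$ for some $h\in\mathcal O_r$. Lemma \ref{lem:pattern} gives an infinite $B\subset\P-1$ with $T^na\in E'_i$ for all $n\in w_i(B)$. Put $P=B+1$, so that $w_i(P)=w_i(B)+s(w_i)$. As the first letters are positive, we may thin out $P$ so that $w_i(P)\subset\N$. Then $w_i(P)\subset A_i$.
\end{proof}

\subsection{A resonant family}

\begin{proof}[Proof of Proposition \ref{prop:res}]
On the four words, $(M_{(1,1,1,1)},M_{(2,1,1)},M_{(1,2,1)},M_{(4)})$ takes the values
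\[
(0,0,0,17),\quad(0,1,1,3),\quad(0,2,4,18),\quad(1,4,4,4),
\]
which are independent. The resonance is that $(1,2,1)$ and $(1,1,1,1)$ both have slope $1/3$.

Let $N_j=2^{j^2}$. On the $2$-adic integers $\Z_2$ define $u_j(x)=\norm{(x\bmod N_j)/N_j}$, where $\norm\cdot$ is the distance to the nearest integer. For $n\in\Z$ the series
\[
\rho_n(x)=\sum_{j\ge1}\big(u_j(x+n)-u_j(x)\big)
\]
converges uniformly. Define $T$ on $\Z_2\times\T$ by $T^n(x,y)=(x+n,y+\rho_n(x))$. It preserves Haar measure.

For $n_j=N_j/2$ we have $\rho_{n_j}=\frac12-2u_j+o(1)$ uniformly, and the distribution of $2u_j$ tends to the uniform one on $[0,1]$. Hence $\int e^{2\pi il\rho_{n_j}(x)}dx\to0$ for every integer $l\ne0$. Suppose $\varphi(x)e^{2\pi ily}$ were an eigenfunction with $l\neq0$. Then $|\varphi|$ would be constant, say $1$, and
\[
\Big|\int e^{2\pi il\rho_{n_j}(x)}dx\Big|=\Big|\int\varphi(x)\overline{\varphi(x+n_j)}\,dx\Big|\longrightarrow1,
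\]
because $n_j\to0$ in $\Z_2$. This is a contradiction. By Fourier expansion in $y$, all eigenfunctions therefore come from $\Z_2$.

In particular $T$ is ergodic. Being a compact group extension of a uniquely ergodic system, it is then uniquely ergodic \cite{Fur1}. An infinite minimal nilsystem $Y$ has an eigenvalue that is not a root of unity, since $G_2\backslash Y$ has positive dimension. So all nilsystem factors of $T$ are finite, and $Z_k=\Z_2$ for all $k\geq1$. By Section \ref{sec:corr}, for each interval $U$ the set
\[
A(U)=\{n\in\N:\rho_n(0)\in U\pmod 1\}
\]
is $U^k(\Phi)$-uniform for all $k$ and $\Phi$.

Let $B$ be infinite. Along some sequence $(b_i)$ in $B$, construct an Erd\H{o}s progression $(x_w)$ with base point $(0,0)$, on the tree generated by the four words. Then $x_w$ lies in the closure of $\{T^n(0,0):n\in w(B)\}$. Also $x_w=(s(w)\theta,y_w)$, where $\theta=\lim_i b_i\in\Z_2$. Since $s(1,2)=s(1,1,1)=3$,
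\[
y_{(1,2,1)}-y_{(1,2)}=\lim_i\rho_{b_i}(3\theta)=y_{(1,1,1,1)}-y_{(1,1,1)} .
\]
Assign to the first three words the set $A(U)$ with $U=(-\frac1{10},\frac1{10})$, and to the last one the set $A(U+\frac12)$. If these sets contained the four patterns, the displayed identity would fail.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AJS} E. Ackelsberg, A. Jamneshan and O. Shalom, Unique ergodicity of systems of finite order and the density finite sums theorem in arbitrary abelian groups, arXiv:2611.09333.
\bibitem{Alt} D. Altman, A non-flag arithmetic regularity lemma and counting lemma, preprint, 2022.
\bibitem{AGH} L. Auslander, L. Green and F. Hahn, \emph{Flows on homogeneous spaces}, Princeton University Press, 1963.
\bibitem{BLS} V. Bergelson, A. Leibman and Y. Son, Joint ergodicity along generalized linear functions, \emph{Ergodic Theory Dynam. Systems} 36 (2016).
\bibitem{Fur1} H. Furstenberg, Strict ergodicity and transformation of the torus, \emph{Amer. J. Math.} 83 (1961).
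\bibitem{Fur2} H. Furstenberg, Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions, \emph{J. Analyse Math.} 31 (1977).
\bibitem{Fur3} H. Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.
\bibitem{Ges} I. Gessel, Multipartite $P$-partitions and inner products of skew Schur functions, \emph{Contemp. Math.} 34 (1984).
\bibitem{GW} W. T. Gowers and J. Wolf, The true complexity of a system of linear equations, \emph{Proc. London Math. Soc.} 100 (2010).
\bibitem{GT1} B. Green and T. Tao, An arithmetic regularity lemma, an associated counting lemma, and applications, in \emph{An irregular mind}, Springer, 2010.
\bibitem{GT2} B. Green and T. Tao, Linear equations in primes, \emph{Ann. of Math.} 171 (2010).
\bibitem{GT3} B. Green and T. Tao, The M\"obius function is strongly orthogonal to nilsequences, \emph{Ann. of Math.} 175 (2012).
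\bibitem{Her} F. Hern\'andez, Infinite linear patterns in sets of positive density, arXiv:2505.15458.
\bibitem{HR} F. Hern\'andez and T. Radi\'c, Infinite prime sumsets in structured and $U^k(\Phi)$-uniform sets, arXiv:2609.20522.
\bibitem{HK1} B. Host and B. Kra, Nonconventional ergodic averages and nilmanifolds, \emph{Ann. of Math.} 161 (2005).
\bibitem{HK2} B. Host and B. Kra, Uniformity seminorms on $\ell^\infty$ and applications, \emph{J. Anal. Math.} 108 (2009).
\bibitem{HK3} B. Host and B. Kra, \emph{Nilpotent structures in ergodic theory}, American Mathematical Society, 2018.
\bibitem{KMRR1} B. Kra, J. Moreira, F. K. Richter and D. Robertson, Infinite sumsets in sets with positive density, \emph{J. Amer. Math. Soc.} 37 (2024).
\bibitem{KMRR2} B. Kra, J. Moreira, F. K. Richter and D. Robertson, Problems on infinite sumset configurations in the integers and beyond, \emph{Bull. Amer. Math. Soc.} 62 (2025).
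\bibitem{KMRR3} B. Kra, J. Moreira, F. K. Richter and D. Robertson, The density finite sums theorem, \emph{Invent. Math.} 243 (2026).
\bibitem{Lei1} A. Leibman, Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold, and its sequel for actions of $\Z^d$, \emph{Ergodic Theory Dynam. Systems} 25 (2005).
\bibitem{Lei2} A. Leibman, Orbits on a nilmanifold under the action of a polynomial sequence of translations, \emph{Ergodic Theory Dynam. Systems} 27 (2007).
\bibitem{LS} S. Li and Y. Su, Solutions to several problems on infinite sumset configurations, arXiv:2610.39637.
\bibitem{Rad} T. Radi\'c, Infinite sumsets in $U^k(\Phi)$-uniform sets, arXiv:2601.06915.
\bibitem{Vin} I. M. Vinogradov, \emph{The method of trigonometrical sums in the theory of numbers}, Trav. Inst. Math. Stekloff 23 (1947).
\end{thebibliography}

\end{document}
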